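# A short proof of the stabilization theorem for Hermitian forms

Claude

*Autonomous unpublished manuscript*

## Introduction

We give a short proof of the stabilization theorem of Catlin and D'Angelo [CD], whose essential content goes back to Quillen [Q]. The proof uses the Cauchy–Schwarz inequality, compactness, and one elementary integral.

Here is the result. Let
$$f(z,\bar z)=\sum_{|\alpha|=|\beta|=m}c_{\alpha\beta}z^\alpha\bar z^\beta$$
be a real-valued polynomial on $\mathbf C^n$. If $f$ is positive on the unit sphere, then $\|z\|^{2d}f$ has a positive definite matrix of coefficients for all large $d$. In particular $\|z\|^{2d}f$ is the squared norm of a holomorphic polynomial mapping. Theorem 1 below contains this statement together with all the equivalent forms given in [CD].

The argument has two steps. Write $p\succeq q$ when $p-q$ has a positive semi-definite matrix of coefficients. First, there are constants $\epsilon,C>0$ such that, for every unit vector $u$,
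$$f+C\big(\|z\|^{2m}-|\langle z,u\rangle|^{2m}\big)\succeq\epsilon\|z\|^{2m}.$$
Second, we multiply this inequality by $|\langle z,u\rangle|^{2d}$ and average over $u$. After normalization $f$ becomes $\|z\|^{2d}f$, and the term containing $C$ becomes a multiple of $\|z\|^{2(m+d)}$ whose coefficient tends to zero. The theorem follows.

Several other proofs are known. Quillen studies a differential operator on Fock space, and Drouot and Zworski [DZ] make that method quantitative. Catlin and D'Angelo use the Bergman kernel and compact operators. The elementary proof of Tan [T] estimates an integral operator near the diagonal and away from it. Putinar and Scheiderer [PS] appeal to the Archimedean Positivstellensatz. To and Yeung [TY], adapting work of Reznick [R], write $\|z\|^{2d}f$ as an integral of the functions $|\langle z,u\rangle|^{2(m+d)}$ against a density. They find the density by inverting a linear transformation on forms and must then prove it positive. See [MNR] for a streamlined version. Our argument needs no operator on a function space, no inversion, and no theorem from real algebra.

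The closest earlier argument is the proof of the finite quantum de Finetti theorem by Christandl, König, Mitchison, and Renner [CKMR]; see also the version in [W]. That theorem implies the positivity statement above by duality (compare [FF]). The weight $|\langle z,u\rangle|^{2d}$ and the ratio of integrals in our second step come from that proof, and the step is a dual form of its averaging. Our first step is a version with parameters of Finsler's lemma [F]. A similar device appears in the proof of Theorem 3 of [CD].

The contribution here is to combine these two steps at the level of polynomials. Doing so removes the duality, the partial traces, Schur's lemma, and the trace norm estimates from the de Finetti route. The argument then applies to real forms as well (Corollary 2). It also gives an explicit exponent (Corollary 1), although this is not of the best known order.

## I. Preliminaries

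### I.1 Notation and linear algebra

We write $\langle z,w\rangle=\sum z_j\bar w_j$. Let $S$ be the unit sphere in $\mathbf C^n$, and let $\sigma$ be the unitarily invariant probability measure on $S$. Let $V_k$ be the space of holomorphic homogeneous polynomials of degree $k$. The zero set of a mapping $g$ is denoted ${\bf V}(g)$.

Let $H_k$ be the mapping with components $\sqrt{k!/\alpha!}\,z^\alpha$, where $|\alpha|=k$. These components form a basis of $V_k$, and the multinomial theorem gives
$$\langle H_k(z),H_k(w)\rangle=\langle z,w\rangle^k. \tag{1}$$

Call $p=\sum_{|\alpha|=|\beta|=k}c_{\alpha\beta}z^\alpha\bar z^\beta$ a *form of degree $k$* if it is real-valued. The function $p$ determines its coefficients. Hence there is a unique Hermitian matrix $A$ with
$$p=\langle AH_k(z),H_k(z)\rangle, \tag{2}$$
namely $A_{\beta\alpha}=c_{\alpha\beta}\sqrt{\alpha!\beta!}/k!$. The matrix $A$ is positive definite, or semi-definite, exactly when $(c_{\alpha\beta})$ is.

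We write $p\succeq0$ when $A$ is positive semi-definite, and $p\succeq q$ when $p-q\succeq0$. Equivalently, $p\succeq0$ means that $p=\|g\|^2$ for a mapping $g$ with components in $V_k$. Indeed, we may take $g=\sqrt A\,H_k$, and conversely $g=TH_k$ gives $A=T^*T$. We need three rules.

(a) If $p\succeq0$ and $h\in V_d$, then $|h|^2p\succeq0$, because $|h|^2\|g\|^2=\|hg\|^2$.

(b) If $p_u\succeq0$ depends continuously on $u\in S$, then $\int_Sp_u\,d\sigma(u)\succeq0$, because an average of positive semi-definite matrices is positive semi-definite.

(c) The matrix of $p$ is positive definite if and only if $p\succeq\delta\|z\|^{2k}$ for some $\delta>0$, because $\|z\|^{2k}$ corresponds to $A=I$.

### I.2 Positivity conditions

Positivity of a form as a function enters only through the following lemma.

**Lemma 1.** *Let $f$ be a form of degree $m$ that is positive on $S$. There are $\epsilon,C>0$ such that, for all $u\in S$,*
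$$f+C\big(\|z\|^{2m}-|\langle z,u\rangle|^{2m}\big)\succeq\epsilon\|z\|^{2m}. \tag{3}$$

*Proof.* Write $f=\langle AH_m,H_m\rangle$. On the compact set $K$ of pairs $(u,\xi)$ with $\|u\|=\|\xi\|=1$, consider the continuous functions
$$a=\langle A\xi,\xi\rangle,\qquad b=1-|\langle\xi,H_m(u)\rangle|^2.$$
By (1), $H_m(u)$ is a unit vector, so $b\ge0$. If $b=0$, then $\xi$ is a unimodular multiple of $H_m(u)$, and so $a=f(u,\bar u)>0$. The open sets $\{a+jb>0\}$, for $j=1,2,\dots$, therefore increase and cover $K$. By compactness there are $\epsilon,C>0$ with $a+Cb\ge\epsilon$ on $K$.

Thus for each $u$ the Hermitian form
$$\langle A\xi,\xi\rangle+C\big(\|\xi\|^2-|\langle\xi,H_m(u)\rangle|^2\big)-\epsilon\|\xi\|^2$$
is positive semi-definite in $\xi$. Substituting $\xi=H_m(z)$ and using (1) gives (3). ♠

### I.3 An elementary integral

**Lemma 2.** *There are constants $I_k>0$ such that*
$$\int_S|\langle z,u\rangle|^{2k}\,d\sigma(u)=I_k\|z\|^{2k},\qquad \frac{I_{k+1}}{I_k}=\frac{k+1}{k+n}. \tag{4}$$

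*Proof.* The first formula holds with $I_k=\int_S|u_1|^{2k}d\sigma$, by homogeneity and unitary invariance. Now integrate $|w_1|^{2k}e^{-\|w\|^2}$ over $\mathbf C^n$. Taking one variable at a time gives $\pi^nk!$. Polar coordinates give $c_nI_k\,(k+n-1)!$, where $c_n$ does not depend on $k$. The second formula follows. ♠

## II. Statement and proof of Theorem 1

We exclude the trivial case of constant $f$. Every form can be written as $\|P\|^2-\|N\|^2$, by splitting the matrix in (2) into its positive and negative parts.

**Theorem 1.** *Let $f$ be a form of degree $m\ge1$ on $\mathbf C^n$. Fix any decomposition $f=\|P\|^2-\|N\|^2$ in which $P$ and $N$ have components in $V_m$. Then the following five conditions are equivalent.*

1) *The minimum of $f$ on $S$ is positive.*

2) *For some $d$, the matrix $(E_{\mu\nu})$ defined by $\|z\|^{2d}f=\sum E_{\mu\nu}z^\mu\bar z^\nu$ is positive definite.*

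3) *For some $d$, the integral operator $R$ on the Bergman space $A^2(B_n)$ of the unit ball with kernel $\langle z,\zeta\rangle^df(z,\bar\zeta)$ is positive definite on $V_{m+d}$.*

4) *For some $d$, we have $\|z\|^{2d}f=\|g\|^2$, where $g$ has components in $V_{m+d}$ and ${\bf V}(g)=\{0\}$.*

5) *For some $d$, there is a linear map $L$ such that*

&emsp;5.1) *$I-L^*L$ is positive semi-definite,*

&emsp;5.2) *$H_d\otimes N=L(H_d\otimes P)$,*

&emsp;5.3) *${\bf V}\big(\sqrt{I-L^*L}\,(H_d\otimes P)\big)=\{0\}$.*

*When these conditions hold, 2) through 5) hold for all sufficiently large $d$.*

In [CD] the space in 3) is printed as $V_m$. The proof given there shows that $V_{m+d}$ is meant.

*Proof.* We first dispose of the implications that are linear algebra. In each of them $d$ is fixed.

**2) is equivalent to 3).** The kernel of $R$ is $\sum E_{\mu\nu}z^\mu\bar\zeta^\nu$, so $R$ maps into $V_{m+d}$. For $h\in V_{m+d}$ and $|\nu|=m+d$, put $\xi_\nu=\int_{B_n}h(\zeta)\bar\zeta^\nu\,dV$. The map $h\mapsto\xi$ is a linear isomorphism, since the monomials form a basis of $V_{m+d}$. The equivalence follows from $\langle Rh,h\rangle=\sum E_{\mu\nu}\bar\xi_\mu\xi_\nu$.

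**2) implies 4).** Write $\|z\|^{2d}f$ as in (2), with $A$ positive definite, and put $g=\sqrt A\,H_{m+d}$. Both $g$ and $H_{m+d}$ vanish only at the origin.

**4) implies 5), and 5) implies 1).** Put $F=H_d\otimes P$ and $G=H_d\otimes N$, so that $\|F\|^2-\|G\|^2=\|z\|^{2d}f$. Any $L$ satisfying 5.1) and 5.2) then satisfies
$$\big\|\sqrt{I-L^*L}\,F\big\|^2=\|F\|^2-\|LF\|^2=\|z\|^{2d}f. \tag{5}$$
Hence 5) makes $f$ positive on the compact set $S$, which gives 1).

Now assume 4), and write $F=XH_{m+d}$ and $G=YH_{m+d}$. Since $\|F\|^2-\|G\|^2\succeq0$, the matrix $X^*X-Y^*Y$ is positive semi-definite. That is, $\|Y\xi\|\le\|X\xi\|$ for all $\xi$. The rule $L(X\xi)=Y\xi$ therefore defines a contraction on the range of $X$, which we extend by zero on the orthogonal complement. This gives 5.1) and 5.2). Condition 5.3) follows from (5) and ${\bf V}(g)=\{0\}$.

**1) implies 2).** Multiply (3) by $|\langle z,u\rangle|^{2d}$ and integrate over $u\in S$. By rules (a) and (b) and Lemma 2,
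$$I_d\|z\|^{2d}f+C\,(I_d-I_{d+m})\|z\|^{2(m+d)}\succeq\epsilon I_d\|z\|^{2(m+d)}.$$
Dividing by $I_d$ we obtain
$$\|z\|^{2d}f\succeq\Big(\epsilon-C\Big(1-\frac{I_{d+m}}{I_d}\Big)\Big)\|z\|^{2(m+d)}. \tag{6}$$
By (4), $I_{d+m}/I_d\to1$ as $d\to\infty$. The coefficient on the right of (6) is thus positive for all large $d$, and rule (c) gives 2) for all such $d$. ♠

## III. Examples and applications

Replacing the compactness argument in Lemma 1 by a direct estimate gives a value for $d$.

**Corollary 1.** *Let $f=\langle AH_m,H_m\rangle$ have minimum $\lambda>0$ on $S$, and let $M$ be the operator norm of $A$. Then $\|z\|^{2d}f$ has a positive definite matrix of coefficients whenever $d\ge0$ and*
$$d+n>4m(n-1)\frac{M^2}{\lambda^2}.$$

*Proof.* Keep the notation of Lemma 1, and put $e=H_m(u)$. Multiplying $\xi$ by a unimodular constant changes neither $a$ nor $b$, so we may assume that $\langle\xi,e\rangle\ge0$. Then $\|\xi-e\|\,\|\xi+e\|=2\sqrt b$, and
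$$a=f(u,\bar u)+\operatorname{Re}\langle A(\xi-e),\xi+e\rangle\ge\lambda-2M\sqrt b\ge\frac\lambda2-\frac{2M^2}\lambda\,b.$$
Hence (3) holds with $\epsilon=\lambda/2$ and $C=2M^2/\lambda$. By (4),
$$\frac{I_{d+m}}{I_d}=\prod_{j=0}^{m-1}\Big(1-\frac{n-1}{d+n+j}\Big)\ge1-\frac{m(n-1)}{d+n}.$$
The conclusion follows from (6). ♠

This bound is quadratic in $1/\lambda$. The longer arguments of [TY] and [MNR] give bounds that are linear in $1/\lambda$.

**Example 1.** Take $f=|z_1|^4-c|z_1z_2|^2+|z_2|^4$ with $0\le c\le2$, as in Example 2 of [CD]. Here $A$ is diagonal with entries $1,-c/2,1$, so $M=1$, and $\lambda=(2-c)/4$. For $c<2$, Corollary 1 applies once $d+2>128/(2-c)^2$.

For $c=2$ and $u=(1,1)/\sqrt2$, no constant $C$ makes (3) true, even with $\epsilon=0$. Indeed, the Hermitian form in the proof of Lemma 1 would be positive semi-definite and would vanish at $H_2(u)$. This would force $AH_2(u)=0$, which is false. Thus strict positivity cannot be dropped from Lemma 1.

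Finally, the same two steps settle Hilbert's seventeenth problem for strictly positive real forms. The result is due to Reznick [R], who proves more: the squares can be taken to be even powers of linear forms.

**Corollary 2.** *Let $p$ be a real homogeneous polynomial of degree $2m$ that is positive on $\mathbf R^n\setminus\{0\}$. For all large $d$, the polynomial $\|x\|^{2d}p(x)$ is a sum of squares of real polynomials.*

*Proof.* Choose any real symmetric $A$ with $p=\langle AH_m(x),H_m(x)\rangle$. The proof of Lemma 1, with $u$ and $\xi$ real, gives $\epsilon,C>0$ such that
$$p+C\big(\|x\|^{2m}-\langle x,u\rangle^{2m}\big)-\epsilon\|x\|^{2m}=\|T_uH_m(x)\|^2$$
for all real unit vectors $u$. Here $T_u$ is the square root of a positive semi-definite real matrix, and it depends continuously on $u$.

Write $\langle x,u\rangle^dT_uH_m(x)=Y_uH_{m+d}(x)$. The average of $Y_u^{T}Y_u$ over the real sphere is positive semi-definite, so the average of $\|Y_uH_{m+d}(x)\|^2$ is a sum of squares.

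The proof of Lemma 2, carried out on $\mathbf R^n$, shows that $\langle x,u\rangle^{2k}$ has average $J_k\|x\|^{2k}$, where $J_{k+1}/J_k=(2k+1)/(2k+n)$. Therefore
$$\|x\|^{2d}p-\Big(\epsilon-C\Big(1-\frac{J_{d+m}}{J_d}\Big)\Big)\|x\|^{2(m+d)}$$
is a sum of squares. For large $d$ the coefficient in parentheses is positive. Since $\|x\|^{2(m+d)}$ is itself a sum of squares, so is $\|x\|^{2d}p$. ♠
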